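\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Compression molding in every dimension]{Compression molding in every dimension: geometric law, Minkowski sums and convexity in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Aronsson--Evans model of compression molding, new material is produced uniformly in a set and is carried to the nearest free point. We describe this evolution for general bounded initial sets in every dimension. The variational problem is equivalent to a nonlocal curvature flow, with no regularity assumed of the moving boundary. The flow is superadditive with respect to Minkowski addition, so it preserves convexity and decreases the isoperimetric ratio. Every solution becomes convex and classical in finite time, and approaches an expanding ball exponentially fast without rescaling.
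\end{abstract}

\maketitle

This paper concerns the model of compression molding obtained by G.~Aronsson and L.~C.~Evans \cite{AE} as a limit of non-Newtonian Hele-Shaw flows. The model is a variational evolution problem driven by Monge--Kantorovich mass transfer. Aronsson and Evans constructed weak solutions. They also derived, formally, a law of motion in which the velocity of the boundary depends on its curvature and on its distance to the ridge.

M.~Feldman \cite{Fel} proved one implication between the two descriptions. If a family of planar sets is Lipschitz in time, satisfies a uniform exterior ball condition and obeys the law, then it solves the variational problem. These hypotheses cannot hold in general: the ball condition fails whenever two parts of the material meet. The result leaves open whether variational solutions obey the law, whether the law determines the motion, and what the motion does to a general set.

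We answer these questions in all dimensions. The variational solution is a viscosity solution of the law, and it is the only one, up to null sets, if the initial boundary has measure zero. The solution operator $S_t$ satisfies
$$
S_tA_1+S_tA_2\subset S_t(A_1+A_2)
$$
for arbitrary bounded open sets. Finally, every bounded measurable set of positive volume, however irregular or disconnected, becomes a uniformly convex $C^{2,\alpha}$ body in finite time, and the distance from its boundary to an expanding sphere then tends to zero exponentially.

The results are stated in Section \ref{Model}. Sections \ref{Mass} and \ref{Law} lead from the variational problem to the geometric law. Sections \ref{Sums} and \ref{Pf12} treat Minkowski sums and the converse implication. Sections \ref{Flat} and \ref{Pf3} treat regularity and large times. An oscillation estimate is proved in Appendix \ref{App}.

\section{Notation}

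Throughout, $n\ge2$ and $m=n-1$. We write $|A|$ for Lebesgue measure, $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $D$ for the spatial gradient. The unit sphere of $\bR^n$ is $\Sigma$. The norm $\|\cdot\|_a$ is the $C^a(\Sigma)$ norm, a H\"older norm when $a$ is not an integer. The class $C^{2,1}$ consists of functions with two continuous derivatives in space and one in time.

For a bounded set $U$, a point $x$ and a unit vector $\nu$ put
$$
\gamma_U(x,\nu)=\sup\{r\ge0 \;:\; B_r(x-r\nu)\subset U\}.
$$
The supremum is attained, and $\gamma_U$ is upper semicontinuous. If $U$ is a smooth domain and $\nu$ is the outer normal at $x$, this is the length of the distance ray from $x$, the ridge function of \cite{Fel}.

Let $\det_+X=\det X$ if the symmetric matrix $X$ is nonnegative, and $\det_+X=0$ otherwise. For a symmetric $m\times m$ matrix $\kappa$ and $\gamma\ge0$ define
$$
F(\kappa,\gamma)=\int_0^\gamma {\det}_+(I-s\kappa)\,ds .
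$$
This function is continuous, nonincreasing in $\kappa$ and nondecreasing in $\gamma$.

A {\it density} is a function $\rho\in L^1(\bR^n)$ with $0\le\rho\le1$. Its {\it saturated set} $\Omega$ is the largest open set in which $\rho=1$ a.e. We use Borel representatives that equal $1$ everywhere in $\Omega$. Put
$$
K=\bR^n\setminus\Omega,\qquad d(x)=\dist(x,K).
$$
For a.e. $x$ the point of $K$ nearest to $x$ is unique and equals $Px=x-d(x)Dd(x)$. For a family $\rho_t$ we write $\Omega_t$, $K_t$, $d_t$, $P_t$.

Suppose that $\rho^k\to\rho$ weakly$^*$ in $L^\infty$ and $\int(1+|x|^2)\rho^k\le C$. A ball saturated for infinitely many $\rho^k$ is saturated for $\rho$, so $\limsup d^k\le d$ pointwise. Also $d^k\le C'\rho^k$, which controls the tails. By Fatou's lemma,
\begin{equation}\label{usc}
\limsup_{k\to\infty}\int d^k\,dx\le\int d\,dx .
\end{equation}

\section{The compression molding model}\label{Model}

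In Aronsson's model \cite{Ar} of a plastic squeezed between two plates, the pressure $u$ solves $-\Delta_pu=1$ in the occupied region $\Omega_t$ and vanishes on $\partial\Omega_t$. The boundary moves with the flow. The formal limit as $p\to\infty$, found in \cite{AE}, has $u=d_t$ and $\rho=\chi_{\Omega_t}$. It requires $\partial_t\rho$ to be a nonnegative measure with
$$
\int\rho\,(v-u)\,dx\le\int(v-u)\,d(\partial_t\rho)\qquad\mbox{whenever }\Lip v\le1 .
$$
We discard the nonpositive term $-\int u\,d(\partial_t\rho)$ and integrate in time. This gives the following definition, which therefore includes the solutions of \cite{AE} and \cite{Fel}.

\begin{definition}
A variational solution is a weakly$^*$ continuous family of densities $\rho_t$, $t\ge0$, with $\int(1+|x|^2)\rho_t$ locally bounded in $t$, such that
\begin{equation}\label{var}
\int v\,(\rho_s-\rho_t)\,dx+\int_s^t\!\!\int v\rho_r\,dx\,dr\le\int_s^t\!\!\int d_r\,dx\,dr
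\end{equation}
whenever $0\le s<t$ and $\Lip v\le1$.
\end{definition}

The following preliminary fact defines the flow.

\begin{proposition}\label{WP}
Let $A$ be bounded and measurable, $|A|>0$. There is exactly one variational solution with $\rho_0=\chi_A$. For $t>0$ its saturated set, denoted $S_tA$, is bounded, and $\rho_t=\chi_{S_tA}$ a.e. Moreover
$$
|S_tA|=e^t|A|,\qquad |S_tA_1\setminus S_tA_2|\le e^t|A_1\setminus A_2| .
$$
The maps $S_t$ form a semigroup, preserve inclusion, and commute with isometries and dilations.
\end{proposition}

The geometric law is
\begin{equation}\label{law}
V=F(\kappa,\gamma),
\end{equation}
where $V$ is the outer normal velocity, $\kappa$ is the second fundamental form (positive on spheres), and $\gamma=\gamma_{\Omega_t}(x,\nu)$. For a smooth planar boundary it reads $V=\gamma(1-\kappa\gamma/2)$, which is the law of \cite{AE}.

A {\it test function} at $(x,t)$, $t>0$, is a $C^2$ function $\varphi$ near $(x,t)$ with $\varphi(x,t)=0$ and $D\varphi(x,t)\ne0$. Its normal, curvature and velocity at this point are
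$$
\nu=\frac{D\varphi}{|D\varphi|},\qquad
\kappa=\frac{D^2\varphi|_{\nu^\perp}}{|D\varphi|},\qquad
V=-\frac{\partial_t\varphi}{|D\varphi|}.
$$
For $\cA\subset\bR^n\times[0,\infty)$ let $\cA_t$ be the section at time $t$. We call $\cA$ {\it left continuous} if $\dist(x,\cA_s)\to0$ as $s\uparrow t$ whenever $t>0$ and $x\in\cA_t$.

\begin{definition}
Let $\cA,\cO\subset\bR^n\times[0,\infty)$ be bounded on bounded time intervals.

(a) $\cA$ is a subsolution if it is closed and left continuous, and if $V\le F(\kappa,\gamma_{\cA_t}(x,\nu))$ for every test function at a point $(x,t)\in\cA$ such that $\varphi\le0$ on $\cA$ near $(x,t)$.

(b) $\cO$ is a supersolution if it is relatively open, its complement is left continuous, and $V\ge F(\kappa,\gamma_{\cO_t}(x,\nu))$ for every test function at a point $(x,t)\notin\cO$ such that $\{\varphi<0\}\subset\cO$ near $(x,t)$.

(c) A viscosity solution with open initial set $A$ is a supersolution $\cO$ with $\cO_0=A$ whose closure is a subsolution with initial section $\overline A$.
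\end{definition}

We prove three theorems.

\begin{theorem}\label{Th1}
Let $A$ be a nonempty bounded open set. The sets $\cO_0=A$, $\cO_t=\bigcup_{0<s<t}S_sA$ form a viscosity solution of (\ref{law}). If $|\partial A|=0$, then every viscosity solution with initial set $A$ coincides with $S_tA$ up to a null set, at every time $t>0$.
\end{theorem}

\begin{theorem}\label{Th2}
For all nonempty bounded open sets $A_1,A_2$ and all $t>0$,
\begin{equation}\label{BM}
S_tA_1+S_tA_2\subset S_t(A_1+A_2).
\end{equation}
Consequently $S_t$ preserves convexity, and the quantities $e^{-t}|S_tA_1+S_tA_2|$ and $\Per(S_tA_1)/|S_tA_1|^{m/n}$ are nonincreasing in $t$.
\end{theorem}

\begin{theorem}\label{Th3}
For each $\alpha\in(0,1)$ there is a constant $C=C(n,\alpha)$ with the following property. Let $A$ be bounded and measurable, $|A|>0$. Then for
$$
t\ge T_A:=n\log\frac{\diam A}{|A|^{1/n}}+C
$$
the set $S_tA$ is uniformly convex, its boundary is of class $C^{2,\alpha}$, and (\ref{law}) holds classically at every boundary point.

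Moreover, let $R(t)=(e^t|A|/|B_1|)^{1/n}$. There is a point $x_A$ such that, for large $t$,
$S_tA=\{x_A+r\omega:\ \omega\in\Sigma,\ 0\le r<\varrho(\omega,t)\}$ with
$$
\|\varrho(\cdot,t)-R(t)\|_{2+\alpha}\le C_A\exp\Big(-\frac{n+1}{n(n-1)}\,t\Big).
$$
\end{theorem}

The time $T_A$ is sharp up to the constant $C$, as two small distant balls show. We claim no smoothness before $T_A$. Instantaneous smoothing is not to be expected, since the velocity vanishes at convex corners.

By Theorems \ref{Th2} and \ref{Th3}, $e^{-t/n}S_t$ is a volume preserving flow that deforms every bounded open set into a ball. The volume of a Minkowski sum decreases along it, and the limit $t\to\infty$ is the Brunn--Minkowski inequality. When $\tr\kappa>0$ we have $F\le m/(n\tr\kappa)$, the pointwise bound behind the Heintze--Karcher inequality \cite{MR}. Thus (\ref{law}) is a relative of inverse mean curvature flow that needs no sign condition on the curvature. Theorem \ref{Th3} is an analogue, in every dimension, of Grayson's theorem on plane curves \cite{Gr} and of the eventual smoothness of weak inverse mean curvature flow \cite{HI}.

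Besides \cite{AE} and \cite{Fel}, the closest earlier work is that of A.~Bergwall \cite{Ber}. He proved uniqueness of piecewise smooth planar solutions and estimated waiting times of corners. A construction of convex planar viscosity solutions was announced in \cite{Fel}; we do not know of a published version. A model of crowd motion with the same constraint on the pressure is proposed in \cite{EIJ}. Our notion of viscosity solution follows those in \cite{Car} and \cite{CMP}.

The proofs run as follows. We first show that (\ref{var}) sends the mass produced at $x$ to $P_tx$. The area formula along the normal rays of a test surface turns this rule into the viscosity inequalities. It replaces the coordinates along distance rays of \cite{Fel}, and requires no regularity of the solution. Theorem \ref{Th2} comes from an inequality for $F$ and a maximum principle in three points, a device that goes back to \cite{Kor} and \cite{GGIS}.

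For Theorem \ref{Th3}, Alexandrov reflection, used as in \cite{CG}, shows that the rescaled boundary approaches a sphere. At a sphere $\partial F/\partial\gamma=0$, so the nonlocal term is of second order there. We then improve flatness in the spirit of O.~Savin \cite{Sav} and Y.~Wang \cite{Wan}. Their theorems concern local equations and do not apply here. We use instead an iteration that is global on the sphere.

\section{Mass balance equation}\label{Mass}

\begin{lemma}\label{rule}
In the definition of a variational solution, (\ref{var}) is equivalent to
\begin{equation}\label{bal}
\int\psi\,(\rho_t-\rho_s)\,dx=\int_s^t\!\!\int\psi(P_rx)\,\rho_r(x)\,dx\,dr
\end{equation}
for all bounded Borel functions $\psi$ and all $0\le s<t$.
\end{lemma}

\begin{proof}
By truncation, (\ref{bal}) extends to Lipschitz functions. It then implies (\ref{var}), because $v(x)-v(P_rx)\le d_r(x)$.

Conversely, assume (\ref{var}) and let $\psi\in C_c^\infty$. Then $t\mapsto\int\psi\rho_t$ is locally Lipschitz. Fix $s$, take $\eps>0$ with $\eps\Lip\psi\le1$, and put
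$$
v_\eps(x)=\min_{y\in K_s}\{|x-y|+\eps\psi(y)\}.
$$
Then $\Lip v_\eps\le1$ and $v_\eps\ge\eps\psi$, with equality on $K_s$. Off $K_s$ we have $\rho_s=1\ge\rho_t$. Hence $\int v_\eps(\rho_s-\rho_t)\ge\eps\int\psi(\rho_s-\rho_t)$. Insert $v_\eps$ in (\ref{var}), divide by $t-s$ and use (\ref{usc}). Since $\int d_s=\int d_s\rho_s$, we get
$$
\liminf_{t\downarrow s}\frac1{t-s}\int\psi\,(\rho_t-\rho_s)\ge\int\frac{v_\eps-d_s}{\eps}\,\rho_s .
$$
The quotient on the right is bounded by $\sup|\psi|$. As $\eps\to0$ it tends to $\psi(P_sx)$ wherever the nearest point is unique. The same argument applies to $-\psi$. So the right derivative of $\int\psi\rho_t$ at $s$ is $\int\psi(P_sx)\rho_s$. This proves (\ref{bal}) for $\psi\in C_c^\infty$, and hence as an identity between finite measures.
\end{proof}

It follows that $\rho_t$ and $\Omega_t$ are nondecreasing and that $\int\rho_t=e^t\int\rho_0$. Call $t>0$ {\it regular} if $\Omega_t=\bigcup_{s<t}\Omega_s$. At any other time the monotone function $t\mapsto d_t(q)$ jumps for some rational point $q$. So all but countably many times are regular.

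\begin{lemma}\label{contr}
Let $\rho,\rho'$ be variational solutions on a time interval containing $[0,T]$.

(a) $\int(\rho_T-\rho'_T)_+\le e^T\int(\rho_0-\rho_0')_+$.

(b) Let $\Pi$ be an open half-space and $\sigma$ the reflection in $\partial\Pi$. If $\rho_0\le\rho_0\circ\sigma$ a.e. in $\Pi$, then $\rho_T\le\rho_T\circ\sigma$ a.e. in $\Pi$.
\end{lemma}

\begin{proof}
(a) Put
$$
E=\{\rho_T>\rho_T'\}\ \cup\bigcup_{q\in{\bf Q}\cap[0,T]}(\Omega_q\setminus\Omega_q').
$$
Then $\rho_T\ge\rho'_T$ on $E$ and $\rho_T\le\rho_T'$ off $E$. If $t<T$ is regular for $\rho$, monotonicity of the two families gives
\begin{equation}\label{Eprop}
\Omega_t\setminus\Omega_t'\subset E,\qquad(\Omega'_t\setminus\Omega_t)\cap E=\emptyset .
\end{equation}
If $d_t(x)>d_t'(x)$, then $P_t'x\in\Omega_t\setminus\Omega'_t$. If $d_t(x)<d'_t(x)$, then $P_tx\in\Omega_t'\setminus\Omega_t$. At a.e. point of $\{d_t=d_t'\}$ the gradients agree, so $P_tx=P'_tx$. Therefore $\chi_E(P_tx)\le\chi_E(P_t'x)$ a.e. Now (\ref{bal}) with $\psi=\chi_E$ gives
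$$
\int(\rho_T-\rho_T')_+\le\int(\rho_0-\rho_0')_++\int_0^T\!\!\int(\rho_t-\rho_t')_+ .
$$
The same holds at all earlier times, and Gronwall's lemma applies.

(b) Take $\rho'=\rho\circ\sigma$, define $E$ as above, and let $\psi=\chi_{E\cap\Pi}-\chi_{\sigma(E\cap\Pi)}$. Then $\int\psi\rho_T=\int_\Pi(\rho_T-\rho'_T)_+$ and $\int\psi\rho_0\le0$. For regular $t$ and a.e. $x\in\Pi$ put $y=P_tx$ and $z=P_t(\sigma x)$, so that $\sigma z=P_t'x$. We claim that
\begin{equation}\label{pair}
\psi(z)\le0,\qquad\psi(y)+\psi(z)\le0 .
\end{equation}
If $z\in\Pi$, then $\sigma z$ is closer to $\sigma x$ than $z$ is. So $z\in\Omega'_t\setminus\Omega_t$, and $z\notin E$ by (\ref{Eprop}). This proves the first inequality.

For the second we may assume $y\in E\cap\Pi$. By the proof of (a), either $\sigma z=y$, or $|x-\sigma z|<d_t(x)$ and $\sigma z\in E$. In the latter case $\sigma z\in\Pi$, for otherwise $|x-z|\le|x-\sigma z|<d_t(x)$, which contradicts $z\in K_t$. In both cases $\psi(z)=-1$.

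By (\ref{pair}), $\psi(y)\rho_t(x)+\psi(z)\rho_t(\sigma x)\le(\rho_t-\rho'_t)_+(x)$. Integrate over $\Pi$ and conclude by (\ref{bal}) and Gronwall's lemma.
\end{proof}

Two explicit solutions of (\ref{bal}) will serve as barriers. One is the ball of radius $Re^{t/n}$. The other is the shell $\{a(t)<|x|<b(t)\}$, where
$$
(a^n)'=a^n-\Big(\frac{a+b}2\Big)^n,\qquad(b^n)'=b^n-\Big(\frac{a+b}2\Big)^n,
$$
as long as $a>0$.

\begin{proof}[Proof of Proposition \ref{WP}]
{\it Existence.} Divide $\bR^n$ into cubes $Q_j$ of diameter $\eps$ with centers $x_j$, and let $\rho^0=\chi_A$. Given $\rho^k$, put $m_j=\eps\int_{Q_j}\rho^k$. For one $j$ after another, raise the current density to $1$ in a ball $B_{r_j}(x_j)$, with $r_j$ chosen so that the added mass is $m_j$. Call the result $\rho^{k+1}$. Since $r_j\le d^{k+1}(x_j)$, for $\Lip v\le1$ we have
$$
\int v(\rho^k-\rho^{k+1})+\eps\int v\rho^k\le\sum_jm_j(r_j+\eps)\le\eps\int d^{k+1}+2\eps^2\int\rho^k .
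$$
For $k\eps\le T$ the masses $(1+\eps)^k|A|$ are bounded, and hence so are the radii $r_j$. Thus $\int(1+|x|^2)\rho^k$ grows at each step by a factor of at most $1+C\eps$, and $\|\rho^{k+1}-\rho^k\|_{L^1}\le C\eps$. Along a sequence $\eps\to0$ the densities $\rho^{[t/\eps]}$ therefore converge weakly$^*$ for every $t$. By (\ref{usc}) and Fatou's lemma the limit satisfies (\ref{var}).

{\it The solution is a set.} Fix $T>0$. A point of $K_T$ on the boundary of a ball contained in $\Omega_T$ is not a density point of $K_T$. So all such points lie in a Borel null set $Z$. If $E\subset K_T\setminus Z$ is Borel and $t\le T$, then $P_tx\in E$ exactly when $x\in E$. By (\ref{bal}), $\int_E\rho_T=e^T|E\cap A|$. Since $\rho_T\le1$, this forces $|K_T\cap A|=0$ and $\rho_T=0$ a.e. on $K_T$.

The other assertions follow from Lemma \ref{contr}(a), comparison with a ball, and the invariances of (\ref{bal}).
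\end{proof}

Comparison with a shell centered outside $\overline{S_tA}$, or outside $\overline A$, gives
\begin{equation}\label{nojump}
\bigcap_{s>t}\overline{S_sA}=\overline{S_tA}\quad(t>0),\qquad\bigcap_{s>0}\overline{S_sA}\subset\overline A .
\end{equation}
Also $\bigcup_{s<t}S_sA$ has full measure in $S_tA$, and is therefore dense in it.

\section{The geometric law}\label{Law}

In this section $A$ is a nonempty bounded open set, $\Omega_t=S_tA$, and $\cO_t=\bigcup_{s<t}\Omega_s$. The arrival time $\tau(y)=\inf\{s>0:y\in\Omega_s\}$ is upper semicontinuous, and $\{\tau<t\}=\cO_t$. For a Borel set $E\subset\{\tau>0\}$, (\ref{bal}) reads
\begin{equation}\label{sweep}
|E\cap\Omega_t|=\big|\{(x',s):\ 0<s<t,\ x'\in\Omega_s,\ P_sx'\in E\}\big| .
\end{equation}
Let $\theta(y)$ be a $C^2$ function with $D\theta\neq0$. Let $\nu_\theta=D\theta/|D\theta|$, and let $\kappa_\theta$ be the second fundamental form of its level sets. The $C^1$ map
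$$
\Lambda(y,\xi)=(y-\xi\nu_\theta(y),\ \theta(y))
$$
has Jacobian $|D\theta|\,|\det(I-\xi\kappa_\theta)|$.

\begin{proposition}\label{visc}
Let $\varphi$ be a test function at $(x,t)$.

(a) Suppose that $x\in\overline{\Omega_t}$, and that $\varphi(y,s)\le0$ for all $(y,s)$ near $(x,t)$ with $s\le t$ and $y\in\Omega_s$. Then $V\le F(\kappa,\gamma_{\Omega_t}(x,\nu))$.

(b) Suppose that $x\notin\cO_t$, and that $y\in\cO_s$ for all $(y,s)$ near $(x,t)$ with $s\le t$ and $\varphi(y,s)<0$. Then $V\ge F(\kappa,\gamma_{\cO_t}(x,\nu))$.
\end{proposition}

\begin{proof}
When $V>0$, we write $\{\varphi<0\}$ near $(x,t)$ as $\{s>\theta_0(y)\}$. Here $\theta_0\in C^2$, and at $x$ we have $\theta_0=t$, $|D\theta_0|=1/V$, $\nu_{\theta_0}=\nu$, $\kappa_{\theta_0}=\kappa$.

(a) We may assume $V>0$. The hypothesis gives $\tau(y)\ge\theta_0(y)$ for $y$ near $x$ with $\tau(y)<t$. Fix $\eta>0$ and a small ball $U$ about $x$. For small $\eps>0$ put
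$$
\theta=\theta_0-\eta|y-x|^2+\eps,\qquad E=\{y\in U:\ \tau(y)<\min(\theta(y),t)\}.
$$
The set $E$ is open. It is nonempty, because $x$ is a limit of points with $\tau<t$. Any $y\in\overline U$ with $\tau(y)<\min(\theta(y),t)$ satisfies $|y-x|^2<\eps/\eta$, and so lies in $E$. Also $E\subset\Omega_t\cap\{\tau>0\}$.

Let $s<t$ be regular, $x'\in\Omega_s$ and $y'=P_sx'\in E$. Then $s\le\tau(y')<\theta(y')$. So $y'$ is an interior point of the compact set $Z=\{y\in\overline U:\theta(y)\ge s\}$.

If $x'\in Z$, then $\tau(x')<s\le\theta(x')$. Thus $x'\in E$ and $\theta(x')-\eps<s\le\theta(x')$. These pairs $(x',s)$ have measure at most $\eps|E|$.

If $x'\notin Z$, let $y$ be a point of $Z$ nearest to $x'$, and let $\xi=|x'-y|$. Then $\xi<|x'-y'|=d_s(x')$. So $\tau(y)<s\le\theta(y)$, and $y\in E\subset U$. Since $y$ is a nearest point, $\theta(y)=s$, $(x',s)=\Lambda(y,\xi)$ and $I-\xi\kappa_\theta(y)\ge0$. Also $B_\xi(x')\subset\Omega_t$, so $\xi\le\gamma_{\Omega_t}(y,\nu_\theta(y))$.

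By (\ref{sweep}) and the area formula,
$$
|E|\le\eps|E|+\int_E|D\theta|\,F\big(\kappa_\theta(y),\gamma_{\Omega_t}(y,\nu_\theta(y))\big)\,dy .
$$
Divide by $|E|$, let $\eps\to0$ using the upper semicontinuity of $\gamma_{\Omega_t}$, and then let $\eta\to0$.

(b) Let $\gamma=\gamma_{\cO_t}(x,\nu)$. It is positive, since $\{\varphi(\cdot,t)<0\}$ contains a small tangent ball. Suppose that $V<F(\kappa,\gamma)$. Adding a nonnegative multiple of $t-s$ to $\varphi$, we may assume $0<V<F(\kappa,\gamma)$. The hypothesis gives $\tau(y)\le\theta_0(y)$ for $y$ near $x$ with $\theta_0(y)<t$.

Let $\theta=\theta_0+\eta|y-x|^2-\eps$. Fix $0<r_0<r<\gamma$ and a small $\eta>0$ such that
\begin{equation}\label{fast}
I-r\kappa_\theta>0,\qquad|D\theta|\int_{r_0}^r\det(I-\xi\kappa_\theta)\,d\xi>1
\end{equation}
at $x$. Choose a ball $U$ about $x$, independent of $\eps$, in which (\ref{fast}) holds. By Taylor's formula, if $U$ is small then
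\begin{equation}\label{roll}
\overline{B_r}(y-r\nu_\theta(y))\cap U\subset\{\theta<\theta(y)\}\cup\{y\}\qquad\mbox{for all }y\in U.
\end{equation}
Put $E=\{y\in U:\theta(y)<\min(\tau(y),t)\}$. If $y\in E$ and $|y-x|^2>\eps/\eta$, then $\theta_0(y)<\theta(y)<t$, so $\tau(y)<\theta(y)$, which is impossible. Hence $E$ shrinks to $x$ as $\eps\to0$. Since $x\in K_{t-\eps/2}$, every neighborhood of $x$ meets $K_{t-\eps/2}$ in a set of positive measure. Therefore $|E|>0$.

Let $y\in E$, $r_0<\xi<r$ and $(x',s)=\Lambda(y,\xi)$. Every compact subset of $B_\gamma(x-\gamma\nu)\subset\cO_t$ has a neighborhood contained in $\Omega_{s_0}$ for some $s_0<t$. So, for small $\eps$,
$$
x'\in\Omega_s,\qquad\overline{B_r}(y-r\nu_\theta(y))\setminus U\subset\Omega_s .
$$
Since $s<\tau(y)$, we have $y\in K_s$. Any point $y'$ of $K_s$ nearest to $x'$ thus lies in $\overline{B_\xi}(x')$, and hence in $U$. By (\ref{roll}), either $y'=y$ or $\theta(y')<s\le\tau(y')$. In both cases $y'\in E$.

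By (\ref{roll}) again, $\Lambda$ is injective on $E\times(r_0,r)$. Now (\ref{sweep}) and (\ref{fast}) give
$$
|E|\ge\int_E|D\theta|\int_{r_0}^r\det(I-\xi\kappa_\theta)\,d\xi\,dy>|E|,
$$
a contradiction.
\end{proof}

\begin{remark}\label{C21}
Only times $s\le t$ are involved. So Proposition \ref{visc} also holds if $\varphi(y,s)$ merely agrees with a test function $Q$ up to $o(|y-x|^2+t-s)$: apply it to $Q\mp\eta(|y-x|^2+t-s)$ and let $\eta\to0$. In particular $C^{2,1}$ test functions are allowed. It also follows that at regular times (\ref{law}) holds at every point of $(2,1)$ differentiability of the free boundary, in the terminology of \cite{Fel}.
\end{remark}

\section{Comparison principle for Minkowski sums}\label{Sums}

The next proof uses the level set argument of Henstock and Macbeath \cite{HM}.

\begin{lemma}\label{super}
Let $\kappa_1,\kappa_2,\kappa_3$ be quadratic forms on $\bR^m$ such that
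\begin{equation}\label{forms}
\kappa_3(w_1+w_2)\le\kappa_1(w_1)+\kappa_2(w_2)\qquad\mbox{for all }w_1,w_2 .
\end{equation}
Then $F(\kappa_3,\gamma_1+\gamma_2)\ge F(\kappa_1,\gamma_1)+F(\kappa_2,\gamma_2)$ for all $\gamma_1,\gamma_2\ge0$.
\end{lemma}

\begin{proof}
Put $\gamma_3=\gamma_1+\gamma_2$. For $\lambda>0$ let
$$
L_i=\{s\in(0,\gamma_i):\ {\det}_+(I-s\kappa_i)>\lambda\}.
$$
By (\ref{forms}), $\kappa_3\le\kappa_1$ and $\kappa_3\le\kappa_2$. So $L_3\supset L_1\cup L_2$. Next let $s=s_1+s_2$ with $s_1,s_2>0$. Taking $w_i=s_iw$ in (\ref{forms}) gives
$$
I-s\kappa_3\ge\frac{s_1}s(I-s_1\kappa_1)+\frac{s_2}s(I-s_2\kappa_2).
$$
Since $\det^{1/m}$ is concave on nonnegative matrices, $L_3\supset L_1+L_2$. Hence $|L_3|\ge|L_1|+|L_2|$, whether or not one of the sets is empty. Integrate in $\lambda$.
\end{proof}

\begin{proposition}\label{three}
Let $\cA^1,\cA^2$ be subsolutions and $\cO$ a supersolution. If $\cA^1_0+\cA_0^2\subset\cO_0$, then $\cA_t^1+\cA^2_t\subset\cO_t$ for all $t$.
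\end{proposition}

\begin{proof}
{\it Step 1. Penalization.} Let $\cA^3$ be the complement of $\cO$, and
$$
g(t)=\inf\{|x_1+x_2-x_3|:\ x_i\in\cA^i_t\}.
$$
This function is lower semicontinuous and $g(0)>0$. If the assertion fails, $g$ has a first zero $t_*>0$. By left continuity, $g(t)\to0$ as $t\uparrow t_*$. So for a small $\eta>0$ the function $g(t)+\eta/(t_*-t)$ attains its minimum over $[0,t_*)$, and does not attain it at $0$.

Cut the sets $\cA^i$ off at time $t_*$. For $\zeta_i=(x_i,t_i)\in\bR^{n+1}$ with $t_3<t_*$ put $\varphi_i(\zeta_i)=\eps^{-1}\dist(\zeta_i,\cA^i)^2$ and
$$
\Phi(\zeta)=\sum_{i=1}^3\varphi_i(\zeta_i)+|x_1+x_2-x_3|+\frac{(t_1-t_3)^2+(t_2-t_3)^2}\eps+\frac\eta{t_*-t_3}.
$$
As $\eps\to0$, minimizers of $\Phi$ accumulate only at triples $(x_i,t)\in\cA^i$ with $0<t<t_*$ and $|x_1+x_2-x_3|=g(t)>0$. Fix $\eps$ and a minimizer $\bar\zeta$ such that
$$
\delta:=|\bar x_3-\bar x_1-\bar x_2|>0
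$$
and all points of $\cA^i$ nearest to $\bar\zeta_i$ have times in $(0,t_*)$. Put $e=(\bar x_3-\bar x_1-\bar x_2)/\delta$.

{\it Step 2. Test functions.} We use the argument of Jensen's lemma \cite[Lemma A.3]{CIL}. The function $\Psi=\Phi+k^{-1}|\zeta-\bar\zeta|^2$ is semiconcave near $\bar\zeta$. The global minimizers of $\Psi-p\cdot\zeta$, for $p$ in a small ball, lie near $\bar\zeta$. On the set of these minimizers $D\Psi$ is Lipschitz, and it maps this set onto the ball. So the set has positive measure.

By Alexandrov's theorem there are thus quadratic polynomials $q_k\to0$ and global minimizers $\zeta^k\to\bar\zeta$ of $\Phi+q_k$ at which every $\varphi_i$ is twice differentiable. We omit the index $k$, and $o(1)$ refers to $k\to\infty$. The Hessians of the $\varphi_i$ at these points are bounded, above by semiconcavity and below by minimality.

Let $z_i$ be the point of $\cA^i$ nearest to $\zeta_i$. Then
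\begin{equation}\label{shift}
z_i+w\in\cA^i\quad\Longrightarrow\quad\varphi_i(\zeta_i+w)\le\varphi_i(\zeta_i).
\end{equation}
Let $Q_i(z_i+w)$ be the second order Taylor polynomial of $\varphi_i(\zeta_i+w)-\varphi_i(\zeta_i)$, minus $k^{-1}|w|^2$. Then $Q_i\le0$ on $\cA^i$ near $z_i$. Minimality gives
$$
D\varphi_1=e+o(1),\quad D\varphi_2=e+o(1),\quad D\varphi_3=-e+o(1),
$$
and $\sum\partial_t\varphi_i=-\eta(t_*-\bar t_3)^{-2}+o(1)$. So $Q_1$, $Q_2$ are admissible test functions for $\cA^1$, $\cA^2$, and $-Q_3$ is admissible for $\cO$. Denote by $\nu_i,\kappa_i,V_i$ their normals, curvatures and velocities, and by $\gamma_i$ the corresponding radii. These are bounded, $\nu_i\to e$, and
\begin{equation}\label{speeds}
V_3-V_1-V_2\to-\eta(t_*-\bar t_3)^{-2}<0 .
\end{equation}
The term $|x_1+x_2-x_3|$ is constant in the spatial directions $(w_1,w_2,w_1+w_2)$. By the second order condition at the minimum, any joint limit of the $\kappa_i$ satisfies (\ref{forms}) on $e^\perp$.

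{\it Step 3. The nonlocal term.} We claim that $\gamma_3\ge\Gamma:=\gamma_1+\gamma_2+\delta/2$ for large $k$.

Suppose that $z_i+(w_i,0)\in\cA^i$ for $i=1,2,3$. Combine global minimality, (\ref{shift}), the first order conditions, and the inequality $|a+w|\le|a|+a\cdot w/|a|+|w|^2/(2|a|)$. The result is
\begin{equation}\label{glob}
\sum_iD\varphi_i\cdot w_i\le\frac{|w_1+w_2-w_3|^2}{2\delta}+o(1)\sum_i|w_i|^2 .
\end{equation}
If the claim fails, there is $w_3\in B_\Gamma(-\Gamma\nu_3)$ with $z_3+(w_3,0)\in\cA^3$. Thus $w_3\ne0$ and $-\nu_3\cdot w_3>|w_3|^2/(2\Gamma)$. For $i=1,2$ choose a rotation $O_i=I+o(1)$ with $O_i\nu_3=\nu_i$, and put $w_i=(\gamma_i/\Gamma)O_iw_3$. Then $w_i\in\gamma_i\overline{B_1}(-\nu_i)$, so $z_i+(w_i,0)\in\cA^i$.

The left side of (\ref{glob}) is now
$$
\Big(\frac\delta{2\Gamma}+o(1)\Big)(-\nu_3\cdot w_3)\ge\Big(\frac\delta{4\Gamma^2}+o(1)\Big)|w_3|^2 ,
$$
while the right side is $(\delta/(8\Gamma^2)+o(1))|w_3|^2$. This contradiction proves the claim.

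{\it Step 4.} Pass to a subsequence along which all the quantities converge. By (\ref{speeds}), Lemma \ref{super} and Step 3, the limits satisfy
$$
V_3<V_1+V_2\le F(\kappa_1,\gamma_1)+F(\kappa_2,\gamma_2)\le F(\kappa_3,\gamma_1+\gamma_2)\le V_3 ,
$$
which is impossible.
\end{proof}

The set $\{0\}\times[0,\infty)$ is a subsolution, since its admissible test functions have $V=0$. So Proposition \ref{three} contains the usual inclusion principle for one subsolution and one supersolution.

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}\label{Pf12}

\begin{proof}[Proof of Theorem \ref{Th1}]
The set $\cO$ is relatively open. Its complement decreases in time, and so is left continuous. By (\ref{nojump}), the closure of $\cO$ has sections $\overline A$ at time $0$ and $\overline{S_tA}$ at time $t>0$. It is left continuous because $\cO_t$ is dense in $S_tA$. Proposition \ref{visc} now shows that $\cO$ is a viscosity solution.

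Let $|\partial A|=0$ and let $\cO'$ be another viscosity solution. Choose nonempty open sets $A^k\uparrow A$ with $\overline{A^k}\subset A$. The inclusion principle gives
$$
S_tA^k\subset\cO'_t\subset S_t(A+B_{1/k}).
$$
The same inclusions hold for $S_tA$ in place of $\cO'_t$. The volumes of both outer sets tend to $e^t|A|$. Hence $\cO'_t$ and $S_tA$ differ by a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Exhaust $A_i$ by sets $A_i^k$ as above. Proposition \ref{three} gives $S_tA_1^k+S_tA_2^k\subset S_t(A_1+A_2)$. The increasing union $U_i=\bigcup_kS_tA^k_i$ has full measure in the open set $S_tA_i$. If $a_i\in S_tA_i$, then $a_1+w\in U_1$ and $a_2-w\in U_2$ for a.e. small $w$. This proves (\ref{BM}).

If $A$ is convex, then $S_tA+S_tA\subset S_t(2A)=2S_tA$. So the open set $S_tA$ is convex.

Taking volumes in (\ref{BM}) gives $|S_tA_1+S_tA_2|\le e^t|A_1+A_2|$. With $A_1=A$ and $A_2=B_r$ this implies
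$$
|S_tA+B_{re^{t/n}}|-|S_tA|\le e^t\big(|A+B_r|-|A|\big).
$$
The perimeter is at most the lower outer Minkowski content, with equality for smooth sets. So $\Per(S_tA)\le e^{mt/n}\Per(A)$ for smooth $A$. The general case follows by smooth approximation, Proposition \ref{WP}, and lower semicontinuity of the perimeter. The semigroup property turns the two inequalities into the stated monotonicity.
\end{proof}

\section{Nearly spherical solutions}\label{Flat}

For $\phi\in C^2(\Sigma)$ consider the domain $\{r\omega:0\le r<e^{\phi(\omega)}\}$. Let $\kappa_\phi(\omega)$ and $\gamma_\phi(\omega)$ be its second fundamental form and its ridge function at the point $e^{\phi(\omega)}\omega$. Define
$$
\cN[\phi]=e^{-\phi}\sqrt{1+|\nabla\phi|^2}\;F(\kappa_\phi,\gamma_\phi)-\frac1n ,
$$
where $\nabla$, and below $\Delta$, act on $\Sigma$. Let $R(t)$ be a multiple of $e^{t/n}$. The surfaces $r=R(t)e^{\phi(\omega,t)}$ satisfy (\ref{law}) exactly when $\partial_t\phi=\cN[\phi]$.

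\begin{lemma}\label{struct}
Write $\cN[\phi]=c\Delta\phi+\cQ[\phi]$ with $c=1/(nm)$. Then $\cQ[0]=0$. For functions with sufficiently small $C^2$ norms and for $0<\beta<1$,
\begin{gather}
\|\cQ[\phi_1]-\cQ[\phi_2]\|_0\le C(\|\phi_1\|_2+\|\phi_2\|_2)\|\phi_1-\phi_2\|_2,\label{Q1}\\
\|\cQ[\phi]\|_\beta\le C\|\phi\|_2\|\phi\|_{2+\beta}.\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
Let $X(\omega)=e^{\phi(\omega)}\omega$ and let $\nu$ be the outer normal at $X(\omega)$. Then
$$
\frac1{\gamma_\phi(\omega)}=\sup_{\omega'\ne\omega}\frac{2(X(\omega)-X(\omega'))\cdot\nu}{|X(\omega)-X(\omega')|^2}.
$$
Restrict $X$ to a shortest geodesic from $\omega$ to $\omega'$, of length $\ell$. After division by $\ell^2$, the numerator and the denominator become
$$
-2\int_0^1(1-s)X''(s\ell)\cdot\nu\,ds\qquad\mbox{and}\qquad\Big|\int_0^1X'(s\ell)\,ds\Big|^2 .
$$
Both are Lipschitz functions of $\phi\in C^2$, uniformly in $\omega,\omega'$. For $\phi=0$ they are equal and at least $4/\pi^2$. Hence $\gamma_0=1$ and $\sup|\gamma_{\phi_1}-\gamma_{\phi_2}|\le C\|\phi_1-\phi_2\|_2$.

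Since $\gamma_\phi\kappa_\phi\le I$, we may replace $\det_+$ by $\det$ in $F$. Then $\cN[\phi]$ is a smooth function of $(\phi,\nabla\phi,\nabla^2\phi,\gamma_\phi)$. At $(\kappa,\gamma)=(I,1)$ we have
$$
F=\frac1n,\qquad\frac{\partial F}{\partial\gamma}=0,\qquad\frac{\partial F}{\partial\kappa}=-I\int_0^1s(1-s)^{m-1}ds=-cI .
$$
Also $\kappa_\phi=I-\phi I-\nabla^2\phi$ to first order. So the smooth function vanishes at $(0,0,0,1)$, and its linear part there is $-\phi/n+c(m\phi+\Delta\phi)=c\Delta\phi$. This proves (\ref{Q1}).

The operator $\cQ$ commutes with rotations $O$. Apply (\ref{Q1}) to $\phi$ and $\phi\circ O$ to obtain (\ref{Q2}).
\end{proof}

Let $h$ be continuous on $\Sigma\times[t_1,t_2]$ and let $t_1<t\le t_2$. A function $\phi\in C^{2,1}$ {\it touches $h$ from below} at $(\omega,t)$ if $\phi=h$ at this point, $\phi\le h$ on all of $\Sigma\times\{t\}$, and $\phi\le h$ at nearby points with earlier times. Touching from above is defined similarly. We say that $h$ solves
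\begin{equation}\label{heq}
\partial_th=\cN[h]
\end{equation}
if at the contact point $\partial_t\phi\ge\cN[\phi(\cdot,t)]$ whenever $\phi$ touches from below, and $\partial_t\phi\le\cN[\phi(\cdot,t)]$ whenever $\phi$ touches from above.

The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{osc}
For every $\eta\in(0,1)$ there are constants $M\ge10$, $\mu\in(0,\frac14]$, $r_0\in(0,1)$ and $C_\eta$ with the following property. Let $r\le r_0$, and let $v$ be continuous on $\Sigma\times[0,r^2]$ with $|v|\le2$. Suppose that for every $\psi$ which touches $v$ at some $(\omega,t)$ and satisfies $\|\psi(\cdot,t)\|_2\le Mr^{-2}$, we have at that point
\begin{equation}\label{approx}
\begin{array}{ll}
\partial_t\psi-c\Delta\psi\ge-\mu r^{-2}&\mbox{if $\psi$ touches from below,}\\
\partial_t\psi-c\Delta\psi\le\mu r^{-2}&\mbox{if $\psi$ touches from above.}
\end{array}
\end{equation}
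Then for each $t\in[r^2/2,r^2]$ there is a function $w$ on $\Sigma$ with
$$
\|v(\cdot,t)-w\|_0\le\eta,\qquad\|w\|_a\le C_\eta r^{-a}\quad(0\le a\le3).
$$
\end{lemma}

\begin{proposition}\label{flat}
For each $\alpha\in(0,1)$ there are $\eps_0>0$ and $C$, depending only on $n$ and $\alpha$, such that the following holds. If $h$ solves (\ref{heq}) on $\Sigma\times[-1,0]$ and $|h|\le\eps\le\eps_0$, then $\|h(\cdot,0)\|_{2+\alpha}\le C\eps$.
\end{proposition}

\begin{proof}
Fix $\beta\in(\alpha,1)$. For $G\in C^{2+\beta}(\Sigma)$ with small $C^2$ norm, let $H$ solve the linear problem
\begin{equation}\label{lin}
\partial_tH=c\Delta H+\cQ[G],\qquad H=G\ \mbox{ at the initial time.}
\end{equation}
By (\ref{Q2}) and the Schauder estimate for the heat equation \cite{Lie}, there is $C_0\ge1$ such that
\begin{equation}\label{sch}
\|H(t)\|_{2+\beta}\le C_0\|G\|_{2+\beta},\qquad\|H(t)-G\|_2\le C_0r^\beta\|G\|_{2+\beta}
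\end{equation}
when the elapsed time is at most $r^2\le1$.

Choose $\lambda\in(0,\frac12]$ with $\lambda^{\alpha-\beta}\ge2C_0$, and apply Lemma \ref{osc} with $\eta=\lambda^{2+\alpha}$. Put
$$
r_k=\lambda^kr_0,\quad t_k=-r_k^2,\quad\delta=\eps r_0^{-2-\alpha},\quad C_1=C_\eta,\quad C_2=(C_0+1)C_1 .
$$
We construct functions $G_k$, starting from $G_0=0$, such that
\begin{gather}
\|h(\cdot,t_k)-G_k\|_0\le\delta r_k^{2+\alpha},\qquad\|G_k\|_{2+\beta}\le C_1\delta r_k^{\alpha-\beta},\label{ind1}\\
\|G_{k}-G_{k-1}\|_2\le C_2\delta r_{k-1}^\alpha\quad(k\ge1).\label{ind2}
\end{gather}
The constants $C$ below do not depend on $k$ or $\delta$.

Suppose that $G_0,\dots,G_k$ are given, and write $r=r_k$. Summing (\ref{ind2}) gives $\|G_k\|_2\le C\delta$. Let $H$ solve (\ref{lin}) on $[t_k,0]$ with $G=G_k$. By (\ref{sch}), $\|H(t)-G_k\|_2\le C_0C_1\delta r^\alpha$. Put
$$
v=\frac{h-H}{\delta r^{2+\alpha}} .
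$$
Let $\psi$ touch $v$ from below at time $t$, with $\|\psi(\cdot,t)\|_2\le Mr^{-2}$. Then $\phi=H+\delta r^{2+\alpha}\psi$ touches $h$ from below, and $\|\phi(\cdot,t)-G_k\|_2\le C\delta r^\alpha$. By (\ref{heq}) and (\ref{Q1}), at the contact point
$$
\delta r^{2+\alpha}(\partial_t\psi-c\Delta\psi)\ge\cQ[\phi]-\cQ[G_k]\ge-C\delta^2r^\alpha .
$$
Touching from above is symmetric. So (\ref{approx}) holds if $\eps_0$ is small.

We have $|v(\cdot,t_k)|\le1$. By (\ref{approx}), $v$ cannot reach either of the functions $\pm(\frac54+2\mu r^{-2}(t-t_k))$. Hence $|v|\le2$. Lemma \ref{osc}, applied on $[t_k,0]$ at the time $t_{k+1}$, now provides a function $w$. Define
$$
G_{k+1}=H(t_{k+1})+\delta r^{2+\alpha}w .
$$
Then $\|h(\cdot,t_{k+1})-G_{k+1}\|_0\le\delta r^{2+\alpha}\eta=\delta r_{k+1}^{2+\alpha}$, and (\ref{ind2}) holds for $k+1$. Finally
$$
\|G_{k+1}\|_{2+\beta}\le(C_0+1)C_1\delta r^{\alpha-\beta}\le C_1\delta r_{k+1}^{\alpha-\beta}.
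$$
This completes the induction.

By continuity of $h$, the functions $G_k$ converge to $h(\cdot,0)$. By (\ref{ind2}), $\|h(\cdot,0)-G_k\|_2\le C\delta r_k^\alpha$. Together with (\ref{ind1}), this bounds the oscillation of $\nabla^2h(\cdot,0)$ on balls of radius $r_k$ by $C\delta r_k^\alpha$, for every $k$.
\end{proof}

\section{Proof of Theorem \ref{Th3}}\label{Pf3}

{\it Step 1. The boundary becomes a graph.} Translate so that $A\subset\overline{B_{R_0}}$ with $R_0=\diam A$. Write $\Omega_t=S_tA$ and $R=R(t)$. Lemma \ref{contr}(b) applies to every open half-space that misses $\overline{B_{R_0}}$. The hyperplane bisecting two points $y,y'$ with $|y|>|y'|$ lies at distance $(|y|^2-|y'|^2)/(2|y-y'|)$ from the origin. Therefore
\begin{equation}\label{refl}
y\in\Omega_t,\ \ y'\notin\Omega_t\quad\Longrightarrow\quad|y|^2-|y'|^2<2R_0|y-y'| .
\end{equation}
In particular $|y|-|y'|<2R_0$ for such points. Since $|\Omega_t|=|B_R|$, it follows that $B_{R-2R_0}\subset\Omega_t\subset\overline{B_{R+2R_0}}$.

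Let $R\ge10R_0$. Applying (\ref{refl}) along rays from the origin shows that $\Omega_t=\{r\omega:0\le r<\varrho(\omega,t)\}$. Applying it to two different rays gives
$$
|\varrho(\omega_1,t)-\varrho(\omega_2,t)|\le2R_0|\omega_1-\omega_2| .
$$
The function $\varrho$ is nondecreasing in $t$, and the enclosed volume is continuous. So $\varrho$ is jointly continuous, and $\Omega_t=\bigcup_{s<t}\Omega_s$ once $R>10R_0$. Put $h=\log(\varrho/R)$. Then $|h|\le CR_0/R(t)$.

{\it Step 2. Regularity and convexity.} We may restart the flow from the open set $\Omega_s$ at a small time $s>0$, so Proposition \ref{visc} and Remark \ref{C21} apply. If $\phi$ touches $h$ from below at time $t$, then $\Omega_t$ contains the whole domain $\{r<Re^{\phi(\omega,t)}\}$. So at the contact point $\gamma_{\Omega_t}\ge R\gamma_\phi$. If $\phi$ touches from above, then $\gamma_{\Omega_t}\le R\gamma_\phi$. Since $F$ is monotone in $\gamma$, the function $h$ solves (\ref{heq}).

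By Proposition \ref{flat},
\begin{equation}\label{C2}
\|h(\cdot,t)\|_{2+\alpha}\le CR_0/R(t)
\end{equation}
as soon as $R(t)/R_0$ exceeds a constant depending on $n$ and $\alpha$. This is a condition of the form $t\ge T_A$. After enlarging the constant, the principal curvatures lie between $1/(2R)$ and $2/R$. Thus $\Omega_t$ is uniformly convex.

To see that the solution is classical, fix $t_0\ge T_A$ and $\eta>0$. Choose a smooth $g$ with $\|g-\cN[h(\cdot,t_0)]\|_0\le\eta$. For a short time after $t_0$, the functions $h(\cdot,t_0)+(t-t_0)(g\pm2\eta)$ are a strict supersolution and a strict subsolution. Adding constants does not change $\cN$, so these functions bound $h$ from above and below. Hence the right time derivative of $h$ exists and equals $\cN[h]$. By (\ref{C2}) and interpolation, $t\mapsto h(\cdot,t)$ is continuous into $C^2$. So $\cN[h]$ is continuous, and (\ref{heq}) holds pointwise.

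{\it Step 3. The center.} From now on constants may depend on $A$. By (\ref{C2}) and (\ref{Q1}), $\partial_th=c\Delta h+O(e^{-2t/n})$. Let $a(t)\cdot\omega$ be the projection of $h$ on the first spherical harmonics. On these $c\Delta=-1/n$, so $a'=-a/n+O(e^{-2t/n})$. Hence $R(t)a(t)$ has a limit $x_A$.

Move the origin to $x_A$. By the Lipschitz bound on $\varrho$, this replaces $h$ by $h-x_A\cdot\omega/R+O(R^{-2})$. So now $e^{t/n}a(t)\to0$. Steps 1 and 2 remain valid for large $t$, with a larger $R_0$.

{\it Step 4. The rate.} Suppose that $\|h(\cdot,t)\|_0\le Ce^{-\theta t}$ with $\theta\ge1/n$. Proposition \ref{flat} and (\ref{Q1}) give $\|\cQ[h]\|_0\le Ce^{-2\theta t}$. We estimate the components of $h$ separately.

The mean of $h$ is $O(e^{-2\theta t})$, because the volume identity gives $\int_\Sigma(e^{nh}-1)=0$. Integrating the equation for $a$ from infinity gives $a=O(e^{-2\theta t})$. On the span of the remaining harmonics, $e^{ct\Delta}$ has norm at most $Ce^{-2t/m}$ in the supremum norm. By Duhamel's formula,
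$$
\|h(\cdot,t)\|_0\le Ce^{-\min(2\theta,\,2/m)\,t}\qquad\mbox{provided }\theta\ne1/m .
$$
Start from $\theta=1/n$ and iterate, lowering $\theta$ slightly if it equals $1/m$. After finitely many steps we reach $\theta=2/m$. Proposition \ref{flat} then gives $\|h(\cdot,t)\|_{2+\alpha}\le Ce^{-2t/m}$. Finally $\varrho-R=R(e^h-1)$, and $\frac2m-\frac1n=\frac{n+1}{n(n-1)}$. \qed

\appendix

\section{Proof of Lemma \ref{osc}}\label{App}

We slide paraboloids as in \cite{Sav} and \cite{Wan}. Because the operator is close to the heat operator, the upper and lower contact sets both have almost full measure, and so they overlap. The constants are chosen in the following order: $L\ge4$ large, $N\ge100$ large, then $M$ large, and finally $\mu$ and $r_0$ small.

{\it Step 1. An inequality for the inf-convolution.} Fix $\omega_0\in\Sigma$. Take normal coordinates at $\omega_0$, and divide lengths by $r$ and time by $r^2$. Then $v$ is a function on $B_{L+3}\times[0,1]\subset\bR^m\times\bR$. The rescaled Laplacian differs from the Euclidean one by terms with coefficients $O(r^2)$. For $|y|\le L$ put
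$$
u(y,t)=\min_{|x|\le L+2}\Big\{v(x,t)+\frac N2|x-y|^2\Big\}.
$$
Then $u$ is continuous, $|u|\le2$, and $u-N|y|^2/2$ is concave in $y$. Minimizers satisfy $|x-y|\le(8/N)^{1/2}$.

Call $(b,p,Y)$ a subjet of $u$ at $(y,t)$ if, for $s\le t$,
$$
u(y+z,s)\ge u(y,t)+b(s-t)+p\cdot z+\tfrac12Yz\cdot z+o(|z|^2+t-s).
$$
We claim that every subjet at a point with $|y|<L$ and $t>0$ satisfies
\begin{equation}\label{jet}
b\ge-cmN-1,\qquad\det(I-Y/N)\ge1-\frac{b+1}{cN}.
\end{equation}

Let $x$ be a minimizer. Then $p=N(y-x)$, $|p|\le\sqrt{8N}$ and $Y\le NI$. By continuity we may assume $Y<NI$. In the inequality
$$
v(x+z',s)\ge u(y+z,s)-\tfrac N2|x+z'-y-z|^2
$$
take $z=(I-Y/N)^{-1}z'$. This shows that $(b,p,X)$ is a subjet of $v$ at $(x,t)$, where
$$
I+X/N=(I-Y/N)^{-1}>0 .
$$
Taking $z=0$ and $s=t$ instead gives
\begin{equation}\label{parab}
v(x+z',t)\ge v(x,t)+p\cdot z'-\tfrac N2|z'|^2\qquad(|z'|\le1).
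\end{equation}

Let $X'$ be obtained from $X$ by lowering to $2mN$ all eigenvalues that exceed $2mN$. Let $0\le\chi\le1$ be a smooth function, supported in $B_1$ and equal to $1$ near $0$. For $0<\eps<1$ put
\begin{multline*}
\psi(x+z',s)=v(x,t)+(b+\eps)(s-t)+p\cdot z'-\tfrac{N+1}2|z'|^2\\
+\tfrac12\chi(z'/\ell)\,\big(X'+(N+1-\eps)I\big)z'\cdot z' .
\end{multline*}
If $\ell$ is small, the subjet property and (\ref{parab}) show that $\psi\le v$ for $s=t$, $|z'|\le1$, and also near $(x,t)$ for $s\le t$. For $3/4\le|z'|\le1$ we have $\psi(\cdot,t)\le-2$. In this annulus we interpolate $\psi$ with the constant $-2$, and we extend it by $-2$ to all of $\Sigma$.

The resulting function touches $v$ from below. Its rescaled $C^2$ norm at time $t$ is at most $CN$, independently of $\ell$. So (\ref{approx}) applies, and letting $\eps\to0$ we get $b\ge c\tr X'-1$, provided $r_0$ is small.

Since $X'\ge-NI$, the first inequality in (\ref{jet}) follows. If $X'\ne X$, then $\tr X'\ge N$, so $b+1\ge cN$ and the second inequality is trivial. If $X'=X$, then
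$$
\det(I-Y/N)=\frac1{\det(I+X/N)}\ge e^{-\tr X/N}\ge1-\frac{\tr X}N\ge1-\frac{b+1}{cN}.
$$
This proves (\ref{jet}).

{\it Step 2. The contact sets.} The function $u+(cmN+1)t$ is nondecreasing in $t$. Otherwise, for some $C'>cmN+1$, some $y_0\in B_L$ and some interval $[t_1,t_2]$, the function $u+C't+k|y-y_0|^2$ would, for large $k$, have an interior minimum in $y$ at a time $t>t_1$. This gives a subjet with $b=-C'$, contrary to (\ref{jet}).

A function that is convex in $y$ and nonincreasing in $t$ has, at a.e. point, a Taylor expansion of order two in $y$ and order one in $t$ \cite[Appendix 2, Theorem 1]{Kry}. It follows that $u$ has such an expansion a.e. So (\ref{jet}) holds a.e. with $b=\partial_tu$ and $Y=D^2u$.

Let $G_t^-$ be the compact set of all minimizers $x$ at time $t$, as $y$ ranges over $\overline{B_L}$. It contains the image of the map $y\mapsto y-Du/N$, which is the gradient of a convex function. By the area formula,
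$$
|G^-_t|\ge\int_{B_L}\det(I-D^2u/N)\,dy .
$$
By the monotonicity just proved, $\int_0^{1/4}\partial_tu\,dt\le u(y,\frac14)-u(y,0)\le4$. So (\ref{jet}) gives
$$
\int_0^{1/4}|G_t^-|\,dt\ge|B_L|\Big(\frac14-\frac5{cN}\Big).
$$
The set $G_t^-$ lies within distance $(8/N)^{1/2}$ of $B_L$. Therefore $\int_0^{1/4}|B_L\setminus G^-_t|\,dt\le C_LN^{-1/2}$.

Define $G_t^+$ in the same way from $-v$. There is a time $t_0\in(0,\frac14)$ at which $G=G_{t_0}^-\cap G_{t_0}^+$ satisfies
\begin{equation}\label{good}
|B_L\setminus G|\le C_LN^{-1/2}.
\end{equation}
By (\ref{parab}) for $v$ and for $-v$,
\begin{equation}\label{lipG}
|v(x+z,t_0)-v(x,t_0)|\le N|z|\qquad(x\in G,\ |z|\le1).
\end{equation}

{\it Step 3. Comparison with the heat equation.} Return to the original variables, and put $t_1=t_0r^2$ and $\ell=r/N^2$. Take the maximum and the minimum of $v(\cdot,t_1)$ over geodesic balls of radius $\ell$, and mollify them at scale $\ell$. We obtain smooth functions $w^\pm$ on $\Sigma$ with
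$$
-2\le w^-\le v(\cdot,t_1)\le w^+\le2,\qquad\|w^\pm\|_2\le CN^4r^{-2}.
$$
By (\ref{lipG}), $w^+-w^-\le C/N$ on $G$.

Let $W^\pm=e^{c(t-t_1)\Delta}w^\pm$. The heat semigroup is bounded on $C^2(\Sigma)$. So if $M$ is large, (\ref{approx}) applies to $W^\pm\pm2\mu r^{-2}(t-t_1)$ plus any constant of size at most $1$. A first contact argument gives
$$
W^--2\mu\le v\le W^++2\mu\qquad(t_1\le t\le r^2).
$$

Let $r^2/2\le t\le r^2$, so that $r^2/4\le t-t_1\le r^2$. The heat kernel is then bounded by $Cr^{-m}$, and its mass outside distance $Lr/2$ is at most $CL^{-2}$. Also $|\nabla W^+|\le C/r$. By (\ref{good}), at all points within distance $r$ of $\omega_0$,
$$
W^+-W^-\le CL^{-2}+C_LN^{-1/2}+C/N .
$$
Choose $L$, then $N$, then $\mu$, so that $|v-W^+|\le\eta/4$ at these points. The gradient bound now gives
$$
|v(\omega,t)-v(\omega_0,t)|\le\eta\qquad\mbox{if }\dist(\omega,\omega_0)\le\eta r/C .
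$$
Since $\omega_0$ is arbitrary, we may take for $w$ the mollification of $v(\cdot,t)$ at scale $\eta r/C$. \qed

\end{document}
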